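\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Parabolic systems with $p$-structure on general meshes]
{First order convergence for parabolic systems with $p$-structure on general meshes: the sharp range of exponents}
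\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the implicit Euler finite element scheme for parabolic systems whose elliptic part has $(p,\delta)$-structure and depends on the symmetric gradient. For solutions with the natural regularity we prove an error bound of order $h+\kappa$. Mesh size and time step are independent, the mesh may be arbitrarily graded or anisotropic, and the domain may be curved. For right-hand sides in $W^{1,2}(I;L^2(\Omega))$ the bound holds precisely when $p\ge 2-\frac8{3d}$ and, if $\delta=0$, also $p\le6$. A mild further assumption on the right-hand side gives it for all $p\in(1,\infty)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines when the fully implicit discretization of a parabolic system with $p$-structure converges with first order. Berselli and R\r u\v zi\v cka \cite{BR} proved this rate on three-dimensional polyhedra for $1<p\le2$, provided that mesh size and time step satisfy $h^{4/p'}\le\sigma_0\kappa$. Breit, Diening, Storn and Wichmann \cite{BDSW} later removed such couplings on quasi-uniform meshes by means of the $L^2$-projection. Our argument needs no coupling, no stability of that projection and no inverse inequality. Examples show that the range of exponents it reaches is sharp.

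Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain and $I=(0,T)$. The problem is
\begin{equation}\label{pde}
\begin{aligned}
\partial_tu-\divo S(Du)&=f&&\text{in }I\times\Omega,\\
u&=0&&\text{on }I\times\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $u$ takes values in $\R^d$ and $Du=(\nabla u)^\sym$. Put $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$. A solution is a function $u\in C(\overline I;L^2(\Omega))\cap L^p(I;W^{1,p}_0(\Omega))$ with $u(0)=u_0$ and
\begin{equation}\label{weak}
\tfrac{d}{dt}(u,v)+(S(Du),Dv)=(f,v)\qquad\forall\,v\in V.
\end{equation}
Take any grid $0=t_0<\dots<t_M=T$, and set $I_m=(t_{m-1},t_m]$, $\kappa_m=|I_m|$ and $\kappa=\max_m\kappa_m$. Given a finite element space $V_h\subset V$, let $u_h^0$ be the $L^2$-projection of $u_0$ onto $V_h$, and define $u_h^m\in V_h$ by
\begin{equation}\label{scheme}
\kappa_m^{-1}(u_h^m-u_h^{m-1},v_h)+(S(Du_h^m),Dv_h)=(f(t_m),v_h)\qquad\forall\,v_h\in V_h.
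\end{equation}

\section{Notation and preliminaries}
We fix the notation, collect the tools, and then state the results.

\subsection{Function spaces}
The norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$ are $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$. Adjoints refer to the $L^2$-product $(\cdot,\cdot)$. The constants in $\lesssim$ and $\sim$ never depend on $h$, on the time grid, or on the scale $\ell$ introduced next.

Throughout, $\Omega$ is a Lipschitz polyhedron or a domain of class $C^2$, and $\Omega(x,r)=\Omega\cap B(x,r)$. A \emph{scale} is a number $\ell=2^{-k}\ell_0$, $k\ge0$, where $\ell_0=\ell_0(\Omega)\le1$ is small. For each scale and each $x\in\Omega$ we fix, measurably in $x$:
\begin{itemize}
\item a domain $U=U_\ell(x)$ with $\Omega(x,50\ell)\subset U\subset\Omega(x,c\ell)$, which is star-shaped with respect to a ball of radius $\ell/c$;
\item a function $0\le\chi_{\ell,x}\in C_0^\infty(\Omega(x,\ell))$ with integral one and $|\nabla^i\chi_{\ell,x}|\lesssim\ell^{-d-i}$, $i\le2$.
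\end{itemize}
Let $\{x_j\}$ be a maximal $\ell$-separated subset of $\Omega$. Let $\{\theta_j\}$ be a smooth nonnegative partition of unity on $\overline\Omega$ such that $\theta_j$ is supported in $B(x_j,2\ell)$, $\theta_j\gtrsim1$ on $\Omega(x_j,\ell)$, and $|\nabla^i\theta_j|\lesssim\ell^{-i}$. For affine $q$ we write
\[
\cO_{\ell,x}(w,q)=\fint_U\Big(\frac{|w-q|}{\ell}+|\nabla(w-q)|\Big)dy+\ell\,|Dq|.
\]

\subsection{Basic properties of the elliptic operator}
Let $p\in(1,\infty)$ and $\delta\ge0$. As in \cite{BR}, $S\colon\R^{d\times d}\to\R^{d\times d}_\sym$ has \emph{$(p,\delta)$-structure} if it is continuous, $S(0)=0$, $S(P)=S(P^\sym)$, and at every $P$ with $P^\sym\ne0$ it is $C^1$ with
\[
\partial S(P)Q\cdot Q\gtrsim(\delta+|P^\sym|)^{p-2}|Q^\sym|^2,\qquad|\partial S(P)|\lesssim(\delta+|P^\sym|)^{p-2}.
\]
Set $F(P)=(\delta+|P^\sym|)^{(p-2)/2}P^\sym$ and $\varphi_a(t)=\int_0^t(\delta+a+s)^{p-2}s\,ds$. The complementary function satisfies $\varphi_a^*(t)\sim((\delta+a)^{p-1}+t)^{p'-2}t^2$ and $\varphi_a^*(\varphi_a'(t))\sim\varphi_a(t)$. For symmetric $P,Q$, for $a,s,t\ge0$ and for $\eps\in(0,1]$ one has (see \cite{DE,DK} and \cite[Sec.~2.2]{BR})
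\begin{gather}
\begin{gathered}
(S(P)-S(Q))\cdot(P-Q)\sim|F(P)-F(Q)|^2\sim\varphi_{|P|}(|P-Q|),\\
|S(P)-S(Q)|\sim\varphi_{|P|}'(|P-Q|),
\end{gathered}\label{equiv}\\
st\le\eps\varphi_a(t)+c\,\eps^{-\mu}\varphi_a^*(s),\qquad
\varphi_a'(s)t\le\eps\varphi_a(s)+c_\eps\varphi_a(t),\label{young}\\
\varphi_{|P|}(t)\lesssim\varphi_{|Q|}(t)+|F(P)-F(Q)|^2,\label{shift}
\end{gather}
where $\mu=\max\{1,p'-1\}$. We call \eqref{shift} the shift change.

We also need the Korn and Poincar\'e inequalities in Orlicz spaces \cite[Sec.~6]{DRS}. For $w\in W^{1,p}(U)$ there is a rigid motion $r$ such that, uniformly in $a\ge0$,
\begin{equation}\label{korn}
\int_U\varphi_a\big(|w-r|/\ell+|\nabla(w-r)|\big)\,dy\lesssim\int_U\varphi_a(|Dw|)\,dy.
\end{equation}
The same holds on balls of radius comparable to $\ell$.

\subsection{Discretizations}
Consider a conforming triangulation of a polyhedron $\Omega_h\subset\Omega$ into simplices $K$ of maximal diameter $h$. Denote the hat function of a vertex $y$ by $\lambda_y$, and the affine Lagrange interpolation on $K$ by $\cI_K$. The space $V_h$ is any finite-dimensional subspace of $W^{1,\infty}_0(\Omega)^d$ that contains the continuous piecewise affine fields vanishing on $\partial\Omega_h$, extended by zero.

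\begin{assumption}\label{mesh}
There is a constant $\gamma$ such that:
\begin{itemize}
\item[(a)] $\|\nabla(g-\cI_Kg)\|_{L^\infty(K)}\le\gamma h\|\nabla^2g\|_{L^\infty(K)}$ for all $K$ and $g\in W^{2,\infty}(K)$;
\item[(b)] $\dist(x,\partial\Omega)\le\gamma h^2$ for $x\in\Omega\setminus\Omega_h$, and $\dist(y,\partial\Omega)\|\nabla\lambda_y\|_\infty\le\gamma h$ for all vertices $y\in\partial\Omega_h$.
\end{itemize}
\end{assumption}
Condition (a) holds for all shape-regular meshes, however strongly graded, and also under the maximum angle condition (cf.~\cite{Kr}). Condition (b) is automatic if $\Omega_h=\Omega$. For a $C^2$ domain it holds, for instance, for quasi-uniform meshes whose boundary vertices lie at distance $ch^2$ inside $\partial\Omega$.

We call a linear map $L\colon L^1(\Omega)\to W^{1,\infty}_0(\Omega)$ \emph{$\ell$-smoothing} if
\[
|Lg(y)|+\ell|\nabla Lg(y)|\lesssim\fint_{\Omega(y,5\ell)}|g|\qquad\text{for a.e. }y\in\Omega.
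\]
The next proposition is proved in the Appendix.

\begin{proposition}\label{interp}
Below, $x\in\Omega$, $w\in W^{1,1}_0(\Omega)$ and the affine map $q$ are arbitrary.
\begin{itemize}
\item[(i)] For each scale there is a self-adjoint $\ell$-smoothing operator $E_\ell$. For $E\in\{E_\ell,E_{\ell/2}\}$ we have
\[
|Ew-q|/\ell+|\nabla(Ew-q)|\lesssim\cO_{\ell,x}(w,q)\qquad\text{on }\Omega(x,20\ell).
\]
\item[(ii)] Let Assumption~\ref{mesh} hold and $h\le h_0(\Omega,\gamma)$. There are a scale $\ell\sim h$ and operators $Z_h$, $R_h$ which, together with their adjoints, are $\ell$-smoothing. The operators $Z_h$ and $R_h^*$ map into the piecewise affine fields of $V_h$. Moreover,
\begin{align*}
|Z_hw-q|&\lesssim\ell\,\cO_{\ell,x}(w,q)&&\text{on }\Omega(x,20\ell),\\
|\nabla(Z_hw-q)|&\lesssim\cO_{\ell,x}(w,q)&&\text{on }\Omega(x,20\ell)\cap\Omega_h.
\end{align*}
For $v\in W^{1,p}_0(\Omega)$, $z=v-R_hv$ and $a\ge0$,
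\begin{equation}\label{Rh}
\int_{\Omega(x,\ell)}\varphi_a(|z|/\ell+|\nabla z|)\,dy\lesssim\int_U\varphi_a(|Dv|)\,dy.
\end{equation}
\end{itemize}
\end{proposition}
Our interpolation operator is $P_h=Z_h+R_h^*(\Id-Z_h)$. It maps into $V_h$ and satisfies
\begin{equation}\label{factor}
\Id-P_h^*=(\Id-Z_h^*)(\Id-R_h).
\end{equation}

\subsection{Main results}
By strict monotonicity, \eqref{scheme} has a unique solution. We measure its error by
\[
\Err=\max_{1\le m\le M}\|u_h^m-u(t_m)\|_2^2+\sum_{m=1}^M\kappa_m\|F(Du_h^m)-F(Du(t_m))\|_2^2,
\]
and we work with the natural regularity of \cite{BR}:
\begin{equation}\label{reg}
u_0\in W^{1,2}_0(\Omega),\qquad f\in W^{1,2}(I;L^2(\Omega)),\qquad F(Du)\in W^{1,2}(I\times\Omega).
\end{equation}
Put $p_d=2-\frac8{3d}$. Thus $p_2<1$ and $p_3=\frac{10}9$.

\begin{theorem}\label{main}
Let $S$ have $(p,\delta)$-structure with $p\in(1,\infty)$ and $\delta\ge0$. Let Assumption~\ref{mesh} hold, and let the solution of \eqref{pde} satisfy \eqref{reg}. Suppose that one of the following holds:
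\begin{itemize}
\item[(A)] $p\ge p_d$, and either $p\le6$ or $\delta>0$;
\item[(B)] $f\in L^{p'}(I;W^{\alpha,p'}(\Omega))$ with $\alpha=\max\{0,1-2/p\}$.
\end{itemize}
Then, for every mesh size and every time grid,
\begin{equation}\label{rate}
\Err\le c\,(h^2+\kappa^2).
\end{equation}
The constant depends only on the structure constants of $S$, on $p,\delta,\Omega,T,\gamma$, on the norms in \eqref{reg} and, in case {\rm(B)}, on the norm appearing there.
\end{theorem}

Under \eqref{reg} alone, neither restriction in (A) can be relaxed.

\begin{theorem}\label{sharp}
Let $S(P)=(\delta+|P^\sym|)^{p-2}P^\sym$, and let $V_h$ consist of piecewise affine fields.
\begin{itemize}
\item[(i)] Let $1<p<p_d$ and $\delta\ge0$. For every shape-regular sequence of meshes with $h\to0$ there are $\eps>0$ and a solution satisfying \eqref{reg} such that $\Err\gtrsim h^{2-2\eps}$ along a subsequence, for suitable uniform time grids with $\kappa\le h$.
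\item[(ii)] Let $p>6$, $\delta=0$ and $\Omega=(0,1)^d$. Then \eqref{rate} does not hold with a constant depending only on $p,d,T,\gamma$ and the norms in \eqref{reg}. For $d=2$ it already fails on a uniformly shape-regular family of meshes.
\end{itemize}
\end{theorem}

In \cite{BR} the error estimate concerns polyhedra, while \eqref{reg} is proved on $C^{2,1}$ domains. Since Theorem~\ref{main} admits curved boundaries, we obtain an estimate from assumptions on the data only.

\begin{corollary}
Let $\Omega\subset\R^3$ be of class $C^{2,1}$, $p\in(1,2]$ and $\delta\ge0$. Let $f\in L^{p'}(I\times\Omega)\cap W^{1,2}(I;L^2(\Omega))$, and let $u_0\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ with $\divo S(Du_0)\in L^2(\Omega)$. Then \eqref{rate} holds for all meshes satisfying Assumption~\ref{mesh} and all time grids.
\end{corollary}
\begin{proof}
For exactly these data, the regularity theorem in \cite[Sec.~2.4]{BR} gives $F(Du)\in W^{1,2}(I\times\Omega)$. Apply case (B).
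\end{proof}
For $p>2$ and $\delta>0$, case (A) combines in the same way with the regularity theory in \cite{BR2}.

\begin{remark}
The rate \eqref{rate} was first obtained in \cite{DER}, for the full gradient and under a coupling of $h$ and $\kappa$. The closest result to ours is \cite{BDSW}. It treats the full gradient on quasi-uniform meshes of polyhedra, for all $p$ and without coupling, and assumes in addition $u\in L^\infty(I;W^{1,2}(\Omega))$. It also covers fractional regularity, which we do not consider. Uncoupled C\'ea-type estimates for discontinuous Galerkin time stepping are given in \cite{CP}.

The method of \cite{BDSW} rests on the Sobolev stability of the $L^2$-projection. This is known under restrictions on the grading \cite{DST1} and fails in general \cite{BY}. For linear problems it is equivalent to quasi-optimality \cite{TV}. Theorem~\ref{main} shows that the rate \eqref{rate} does not depend on it. Our proof also applies to the full gradient, with Poincar\'e's inequality in place of \eqref{korn}.
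\end{remark}

\begin{remark}
Local interpolation operators whose adjoints preserve constants are due to Tantardini and to Diening, Storn and Tscherpel; see \cite{DST2}. Here the adjoint has to preserve rigid motions, and we achieve this at the single scale $h$. The operator $E_\ell$ is modelled on the weighted local projections of \cite{DST1}. The time intervals in Section~\ref{sec:f} follow DiBenedetto's intrinsic scaling \cite{DiB}.

We do not determine the optimal rate when both (A) and (B) fail. For $d=3$ and $p<10/9$, Remark~\ref{rest} gives a rate that suffices to recover the estimate of \cite{BR}. For $d\ge3$, the example in Theorem~\ref{sharp}(ii) uses anisotropic meshes.
\end{remark}

\section{On the numerical error}
In this section we prove Theorem~\ref{main}, up to one estimate for $f$ that is the subject of Section~\ref{sec:f}. For $h>h_0$ the theorem follows from the energy estimates for \eqref{weak} and \eqref{scheme}. We therefore assume $h\le h_0$, and write
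\[
\cF=F(Du),\qquad\omega(t)=\|\cF(t)\|_{1,2},\qquad\Phi_t(g)=\int_\Omega\varphi_{|Du(t)|}(|g|)\,dx.
\]

\subsection{Approximation properties}
For each scale we define functions of $(t,x)$ by
\begin{gather*}
Q_\ell=\int_\Omega\chi_{\ell,x}Du(t)\,dy,\qquad
G_\ell^2=\fint_U|\cF(t)-F(Q_\ell)|^2dy+\ell^2|F(Q_\ell)|^2,\\
\varphi_{|Q_\ell|}(\beta_\ell)=G_\ell^2,\qquad\rho_\ell=\varphi_{|Q_\ell|}'(\beta_\ell).
\end{gather*}
Thus $\beta_\ell$ and $\rho_\ell$ measure the local oscillation of $Du$ and of $S(Du)$. We fix an exponent $\sigma$ with $\max\{2/p,2/p',2d/(d+2)\}<\sigma<2$.

\begin{lemma}
For a.e.\ $t$, all $x\in\Omega$, all scales and all $g\in L^p(\Omega)$,
\begin{gather}
G_\ell\lesssim\ell\Big(\fint_U(|\cF|+|\nabla\cF|)^\sigma\Big)^{1/\sigma},\qquad
\sum_j\ell^dG_\ell(t,x_j)^2\lesssim\ell^2\omega^2,\label{G}\\
\fint_U|Du-Q_\ell|+\inf_q\cO_{\ell,x}(u,q)\lesssim\beta_\ell,\qquad
\fint_U|S(Du)-S(Q_\ell)|\lesssim\rho_\ell,\label{beta}\\
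\Phi_t\Big(x\mapsto\fint_{U_\ell(x)}|g|\Big)\lesssim\Phi_t(g)+\ell^2\omega^2.\label{avg}
\end{gather}
\end{lemma}
\begin{proof}
Let $F(\bar Q)$ be the mean of $\cF$ over $U$. By \eqref{equiv} and Jensen's inequality for $\varphi_{|\bar Q|}$,
\[
|F(Q_\ell)-F(\bar Q)|^2\lesssim\fint_U|\cF-F(\bar Q)|^2.
\]
The Sobolev--Poincar\'e inequality and the finite overlap of the sets $U_\ell(x_j)$ now give \eqref{G}.

For $w\in W^{1,p}(\Omega)$, apply \eqref{korn} to $y\mapsto w(y)-Q_\ell y$, and note that $\varphi_{|Q_\ell|}(\ell|Q_\ell|)\sim\ell^2|F(Q_\ell)|^2$. By Jensen's inequality there is an affine $q$ with
\begin{equation}\label{q}
Dq=Q_\ell,\qquad\varphi_{|Q_\ell|}(\cO_{\ell,x}(w,q))\lesssim G_\ell^2+\fint_U|F(Dw)-\cF|^2.
\end{equation}
The choice $w=u(t)$ bounds the infimum in \eqref{beta}. The two other bounds are Jensen's inequality for $\varphi_{|Q_\ell|}$ and for $\varphi^*_{|Q_\ell|}$.

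For \eqref{avg}, use Jensen's inequality with the shift $|Du(t,x)|$, change the shift to $|Du(t,y)|$, and observe that $\int_\Omega\fint_{U_\ell(x)}|\cF(x)-\cF(y)|^2dy\,dx\lesssim\ell^2\omega^2$.
\end{proof}

For the rest of this section, $\ell\sim h$ is the scale of Proposition~\ref{interp}(ii).

\begin{lemma}\label{approx}
For a.e.\ $t$ and all $w\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{app}
\|\cF(t)-F(DP_hw)\|_2^2\lesssim h^2\omega(t)^2+\|\cF(t)-F(Dw)\|_2^2.
\end{equation}
For $1\le r<\infty$ and $w\in W^{1,r}_0(\Omega)$ we have $\|w-P_hw\|_r+\|w-Z_hw\|_r\lesssim h\|\nabla w\|_r$.
\end{lemma}
\begin{proof}
Since $R_h^*$ is $\ell$-smoothing, the two bounds for $Z_hw-q$ also hold for $P_hw-q$ on $\Omega(x,\ell)$. Take $x=x_j$ and $q$ from \eqref{q}. Then
\[
\int_{\Omega(x_j,\ell)\cap\Omega_h}|\cF-F(DP_hw)|^2\lesssim\ell^dG_\ell(t,x_j)^2+\int_{U_\ell(x_j)}|\cF-F(Dw)|^2,
\]
and we sum over $j$ by \eqref{G}. Outside $\Omega_h$ we have $P_hw=0$. This set lies in a boundary strip of width $\gamma h^2$, so the trace inequality gives $\int_{\Omega\setminus\Omega_h}|\cF|^2\lesssim h^2\omega^2$. This proves \eqref{app}. For the last assertion, take for $q$ the mean of $w$ over $U$ and use Poincar\'e's inequality.
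\end{proof}

\subsection{Error estimates}
The adjoint $P_h^*$ produces admissible test functions. Hence \eqref{weak} yields, for $v\in V$,
\begin{equation}\label{resid}
\tfrac d{dt}(u-P_hu,v)=\cR_t(v):=(f,v-P_h^*v)-(S(Du),D(v-P_h^*v)).
\end{equation}
We estimate the right-hand side, instead of estimating $\partial_t(u-P_hu)$ directly.

\begin{proposition}\label{cons}
Under the assumptions of Theorem~\ref{main} there is $\Xi\in L^1(I)$ with $\|\Xi\|_{L^1(I)}\lesssim1$ such that, for a.e.\ $t$, all $v\in V$ and all $\eps\in(0,1]$,
\[
|\cR_t(v)|\le\eps\,\Phi_t(Dv)+c_\eps h^2\,\Xi(t).
\]
\end{proposition}
\begin{proof}
Put $z=v-R_hv$ and $w=v-P_h^*v$. By \eqref{factor}, $w=z-Z_h^*z$. Let $Q_j=Q_\ell(t,x_j)$. We use \eqref{Rh} with $x=x_j$ and $a=|Q_j|$, change the shift on both sides, and sum by \eqref{G}. Together with \eqref{avg} this gives
\begin{equation}\label{zw}
\Phi_t(|z|/h+|\nabla z|)+\Phi_t(|w|/h+|\nabla w|)\lesssim\Phi_t(Dv)+h^2\omega^2.
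\end{equation}
Since $\theta_jw\in W^{1,p}_0(\Omega)$, we may subtract constants from $S(Du)$. By \eqref{equiv}, \eqref{young} and \eqref{G},
\[
|(S(Du),Dw)|\le\sum_j|(S(Du)-S(Q_j),D(\theta_jw))|\le\eps\,\Phi_t(|w|/h+|\nabla w|)+c_\eps h^2\omega^2.
\]

It remains to bound $(f,w)=(f-Z_hf,z)$. In case (A) this is done in Proposition~\ref{hidden}. In case (B) we use
\[
|(f-Z_hf,z)|\le\eps\,\Phi_t(z/h)+c_\eps\int_\Omega\varphi^*_{|Du|}(h|f-Z_hf|)\,dx.
\]
If $p\le2$, then $\varphi_a^*(hs)\lesssim h^2((\delta+a)^p+s^{p'})$, so the integral is $\lesssim h^2(\delta^p+\|Du\|_p^p+\|f\|_{p'}^{p'})$.

If $p>2$, then $\varphi_a^*(s)\lesssim s^{p'}$. Because $\alpha<1/p'$, the space $W^{\alpha,p'}(\Omega)$ is the real interpolation space $(L^{p'}(\Omega),W^{1,p'}_0(\Omega))_{\alpha,p'}$. Lemma~\ref{approx} therefore gives $\|f-Z_hf\|_{p'}\lesssim h^\alpha\|f\|_{\alpha,p'}$. Since $(1+\alpha)p'=2$, the integral is $\lesssim h^2\|f\|_{\alpha,p'}^{p'}$.

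In all cases \eqref{zw} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $v=u-P_hu$ lies in $L^p(I;W^{1,p}_0)\cap C(\overline I;L^2)$. By \eqref{resid}, its time derivative lies in $L^{p'}(I;W^{-1,p'})+L^2(I;L^2)$. The usual energy identity thus gives $\frac12\frac d{dt}\|v\|_2^2=\cR_t(v)$. Lemma~\ref{approx} shows that $\Phi_t(Dv)\lesssim h^2\omega^2$ and $\|v(0)\|_2\lesssim h$. Hence, by Proposition~\ref{cons},
\begin{equation}\label{sup}
\sup_{t\in\overline I}\|u(t)-P_hu(t)\|_2\lesssim h.
\end{equation}

Now let $e^m=u_h^m-P_hu(t_m)\in V_h$. Then $\|e^0\|_2\le\|u_0-P_hu_0\|_2\lesssim h$. From \eqref{weak}, \eqref{scheme} and \eqref{resid} we obtain
\begin{multline*}
(e^m-e^{m-1},e^m)+\int_{I_m}(S(Du_h^m)-S(Du(t)),De^m)\,dt\\
=\int_{I_m}\big[(f(t_m)-f(t),e^m)+\cR_t(e^m)\big]\,dt.
\end{multline*}
For $t\in I_m$ put
\[
\mathcal E(t)=\|F(Du_h^m)-\cF(t)\|_2^2,\qquad\mathcal A(t)=\|F(DP_hu(t_m))-\cF(t)\|_2^2.
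\]
By \eqref{equiv} and \eqref{young}, the integrand on the left is at least $c\,\mathcal E-C\mathcal A$, and $\Phi_t(De^m)\lesssim\mathcal E+\mathcal A$. Moreover,
\begin{equation}\label{time}
\sum_m\int_{I_m}\|\cF(t)-\cF(t_m)\|_2^2\,dt\le\kappa^2\|\partial_t\cF\|^2_{L^2(I\times\Omega)},
\end{equation}
so \eqref{app} gives $\int_I\mathcal A\,dt\lesssim h^2+\kappa^2$. We apply Proposition~\ref{cons} with small $\eps$ and sum over $m\le n$:
\[
\|e^n\|_2^2+\int_0^{t_n}\mathcal E\,dt\lesssim h^2+\kappa^2+\kappa\|\partial_tf\|_{L^1(I;L^2)}\max_m\|e^m\|_2.
\]
Take the maximum over $n$ and absorb the last term. Then \eqref{sup} and \eqref{time} yield \eqref{rate}.
\end{proof}

\begin{remark}\label{rest}
For $d=3$ and $1<p<10/9$, assumption \eqref{reg} alone gives
\[
\Err\lesssim h^{1+2/p'}+\kappa^2.
\]
If $h^{4/p'}\le\sigma_0\kappa$, the right-hand side is $\lesssim\kappa^2$. Together with Theorem~\ref{main}, this contains the error estimate of \cite{BR}.

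For the proof, recall from \cite[Sec.~2.4]{BR} that \eqref{reg} implies $u\in L^2(I;W^{2,r}(\Omega))$ with $r=\frac{6p}{4+p}$. In the proof of Lemma~\ref{approx} choose $q$ with the same mean and mean gradient on $U$ as $u$. The Sobolev--Poincar\'e inequality gives $\|u-P_hu\|_{L^2(I\times\Omega)}\lesssim h^{1+2/p'}$.

Let $\tau=\min\{1,T\}h^{1/2+1/p'}$. Let $J_t\subset\overline I$ be an interval of length $\tau$ containing $t$, and let $\zeta_t\in C_0^\infty(J_t)$ be a probability density with $|\zeta_t'|\lesssim\tau^{-2}$. By \eqref{resid},
\[
\cR_t(v)=\int\zeta_t(s)(\cR_t-\cR_s)(v)\,ds-\int\zeta_t'(s)(u(s)-P_hu(s),v)\,ds.
\]
Using \eqref{young} and \eqref{zw} we find
\begin{multline*}
|\cR_t(v)|\le\eps\,\Phi_t(Dv)+c_\eps\Big(h^2\omega^2+\fint_{J_t}\|\cF(t)-\cF(s)\|_2^2\,ds\Big)\\
+c\,\|v\|_2\fint_{J_t}\big(\|f(t)-f(s)\|_2+\tau^{-1}\|u(s)-P_hu(s)\|_2\big)\,ds.
\end{multline*}
The coefficients of $c_\eps$ and of $\|v\|_2$ have time integrals $\lesssim\tau^2$ and $\lesssim\tau$, respectively. The preceding proof therefore goes through with $\tau$ in place of $h$.
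\end{remark}

\section{On the hidden regularity of the right-hand side}\label{sec:f}
Under (A) no spatial regularity of $f$ is assumed. However, $f=\partial_tu-\divo S(Du)$ varies slowly in time, and this lets us transfer regularity from $u$ to $f$.

Let $W=1+|\cF|+|\nabla\cF|+|\partial_tf|$ on $I\times\Omega$, extended by zero, and put
\[
\Theta=\big(\mathsf M_t\mathsf M_x(W^\sigma)\big)^{1/\sigma}.
\]
Here $\mathsf M_t$ and $\mathsf M_x$ are the uncentred maximal operators in time and in space. Since $\sigma<2$, we have $\|\Theta\|_{L^2(I\times\Omega)}\lesssim1$. Also $\Theta\ge W\ge1$ a.e.\ in $I\times\Omega$.

\begin{proposition}\label{hidden}
Assume \eqref{reg} and {\rm(A)}. For a.e.\ $t$, all $z\in V$ and all $\eps\in(0,1]$,
\[
|(f(t)-Z_hf(t),z)|\le\eps\,\Phi_t(|z|/h+|\nabla z|)+c_\eps h^2\|\Theta(t)\|_2^2.
\]
\end{proposition}

\subsection{A pointwise estimate}
A \emph{bump} at $(x,\ell)$ is a field $w\in W^{1,\infty}_0(\Omega)$ that vanishes outside $\Omega(x,20\ell)$ and satisfies $|w|+\ell|\nabla w|\le\ell^{-d}$. It is an \emph{atom} if in addition
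\[
|(u(s),w)|\le\ell\beta_\ell(s,x)\qquad\text{for a.e. }s\in I.
\]

\begin{lemma}\label{point}
Assume \eqref{reg} and {\rm(A)}. For a.e.\ $(t,x)$, all scales $\ell$ and all atoms $w$ at $(x,\ell)$,
\[
\varphi^*_{|Du(t,x)|}\big(\ell\,|(f(t),w)|\big)\lesssim\ell^2\Theta(t,x)^2.
\]
\end{lemma}
\begin{proof}
Fix $(t,x)$ such that $1\le\Theta:=\Theta(t,x)<\infty$, $\mathsf M_x(W^\sigma)(t,x)\le\Theta^\sigma$, and $x$ is a Lebesgue point of $Du(t)$. We omit $x$ from the notation and set $L_\ell(s)=\fint_U|\partial_tf(s)|$. By \eqref{G}, every interval $J\subset\overline I$ containing $t$ satisfies
\begin{equation}\label{max}
\fint_JG_\ell^\sigma\,ds\lesssim(\ell\Theta)^\sigma,\qquad\fint_JL_\ell\,ds\lesssim\Theta.
\end{equation}
By \eqref{G} and \eqref{beta}, $|F(Q_\ell(t))-F(Q_{\ell/2}(t))|\lesssim G_\ell(t)\lesssim\ell\Theta$. Summing over the smaller scales gives
\begin{equation}\label{tele}
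|F(Q_\ell(t))-\cF(t,x)|\lesssim\ell\Theta.
\end{equation}

\emph{Step 1: the equation on a short interval.}
For a bump $w$ let $Y(s)=(u(s),w)$ and $g(s)=(f(s),w)$. Then $Y'=g-(S(Du)-S(Q_\ell),Dw)$. Hence $|Y'-g|\lesssim\rho_\ell/\ell$ by \eqref{beta}, and clearly $|g'|\lesssim L_\ell$. If $J\ni t$ has length $\tau$ and $s\in J$, it follows that
\begin{equation}\label{taylor}
|Y(s)-Y(t)-(s-t)g(t)|\lesssim\tau^2\fint_JL_\ell+\frac1\ell\Big|\int_t^s\rho_\ell\Big|.
\end{equation}
The coefficients of an affine function are controlled by its mean modulus, so
\begin{equation}\label{coef}
|Y(t)|+\tau|g(t)|\lesssim\fint_J|Y|+\tau^2\fint_JL_\ell+\frac\tau\ell\fint_J\rho_\ell.
\end{equation}
After an integration by parts, each entry of $\ell Q_\ell(s)$ is such a function $Y$, for a bounded multiple of a bump. Let $\ell N_\ell$ be the matrix of the corresponding values $g(t)$. By \eqref{beta}, the entries of $\ell(Q_\ell-Q_{\ell/2})$ come from bounded multiples of atoms. Their values $g(t)$ form the matrix $\ell(N_\ell-N_{\ell/2})$.

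\emph{Step 2: a uniform bound for $p<2$.}
Put $\nu=\frac8{3(2-p)}>2$ and $H_\ell=\ell^{-\nu/2}$. The condition $p\ge p_d$ means $\nu\ge d$. Note that
\[
\ell^2H_\ell^{2-p}=\ell^{2/3},\qquad H_\ell^p=\ell^{4/3-\nu},\qquad\ell^{-d/2}\le H_\ell.
\]
We claim that, for all atoms,
\begin{equation}\label{apriori}
\delta+|Q_\ell(t)|\lesssim H_\ell,\qquad\ell^2|N_\ell|+\ell|g(t)|\lesssim H_\ell^{p-1}.
\end{equation}
Take $J$ of length $\tau=\min\{1,T\}\ell^{2/3}$. The inequalities of H\"older and Sobolev give
\[
(|Q_\ell|+\beta_\ell)^p\lesssim\delta^p+\fint_U|\cF|^2\lesssim\delta^p+\ell^{2-\nu}\omega^2.
\]
Thus $\fint_J(|Q_\ell|+\beta_\ell)^p\lesssim H_\ell^p$. Since $\rho_\ell\le\beta_\ell^{p-1}$, also $\fint_J\rho_\ell\lesssim H_\ell^{p-1}$. Finally, $\fint_JL_\ell\lesssim\ell^{-d/2}\tau^{-1/2}$. So all three terms on the right of \eqref{coef} are $\lesssim\ell H_\ell$, both for atoms and for $Y=\ell Q_\ell$. This proves \eqref{apriori}.

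\emph{Step 3: the intrinsic quantities.}
With a large constant $\Lambda\ge1$, to be chosen last, let
\[
a=\delta+|Du(t,x)|,\qquad A=A_\ell=a+\Lambda(\ell\Theta)^{2/p},\qquad\eta=\ell\Theta A^{-p/2}\le\Lambda^{-p/2}.
\]
Until the end of Step 5, implicit constants do not depend on $\Lambda$. Put $\vartheta=\min\{2/p,2/p'\}\le1$. If $\varphi_b(\beta)=G^2$ and $\rho=\varphi_b'(\beta)$, then
\[
\beta\sim G\big((\delta+b)^{p/2}+G\big)^{2/p-1},\qquad\rho\sim G\big((\delta+b)^{p/2}+G\big)^{1-2/p}.
\]
With $\Gamma=GA^{-p/2}$ this implies
\begin{equation}\label{elem}
\frac\beta A+\frac\rho{A^{p-1}}\lesssim
\begin{cases}
\Gamma^\vartheta+\Gamma^\sigma&\text{if }\delta+b\le2A,\\
\Gamma+\Gamma^\sigma&\text{if }A/3\le\delta+b\le2A.
\end{cases}
\end{equation}
In particular, \eqref{tele} yields
\begin{equation}\label{near}
|Q_\ell(t)-Du(t,x)|\lesssim\eta^\vartheta A.
\end{equation}

Call the scale $\ell$ \emph{slow} if $\ell^2|N_\ell|\le A_\ell^{p-1}$. Call it \emph{short} if
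\begin{equation}\label{short}
A_\ell^{2-p}\le C_1\ell^{-4/3}.
\end{equation}
If $2\le p\le6$, all scales are short with $C_1=1$, because $A_\ell\ge\ell^{2/p}$. If $p>6$ and $\delta>0$, they are short with $C_1=\delta^{2-p}$.

If $p<2$, failure of \eqref{short} means $A_\ell>C_1^{1/(2-p)}H_\ell$. Note that $A_{\ell/2}\ge2^{-2/p}A_\ell$. By \eqref{apriori} we can fix $C_1$, independently of $\Lambda$, so large that
\begin{equation}\label{long}
\ell\text{ not short}\ \Longrightarrow\ 
\begin{cases}
\ell/2\text{ is slow},\quad\delta+|Q_\ell(t)|\le A_\ell/3,\\
\ell|g(t)|\le A_\ell^{p-1}\text{ for all atoms}.
\end{cases}
\end{equation}

\emph{Step 4: scales that are slow and short.}
Let $\ell$ be such a scale. Choose $J\subset\overline I$ containing $t$, of length
\[
\tau=\min\{1/4,T/C_1\}\,\ell^2A^{2-p}\le T.
\]
By \eqref{max} and \eqref{short},
\[
\tau^2\fint_JL_\ell\lesssim\tau^2\Theta\le\eta\,\ell A\cdot\ell^2A^{3(2-p)/2}\lesssim\eta\,\ell A.
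\]
Apply \eqref{taylor} to $\ell Q_\ell$. Slowness gives $\tau|N_\ell|\le A/4$. Suppose that $\delta+|Q_\ell|\le2A$ between $t$ and $s\in J$. Then \eqref{max}, \eqref{elem} and \eqref{near} give
\[
|Q_\ell(s)-Du(t,x)|\le A/4+c\,\eta^\vartheta A\le A/3,
\]
if $\Lambda$ is large. Since $Q_\ell$ is continuous in time, this bound holds on all of $J$.

For an atom, \eqref{coef} now shows that
\[
\frac{\ell|g(t)|}{A^{p-1}}\lesssim\eta+\fint_J\Big(\frac{\beta_\ell}A+\frac{\rho_\ell}{A^{p-1}}\Big)ds.
\]
If $a\ge2A/3$, then $\delta+|Q_\ell|\ge A/3$ on $J$. So \eqref{max} and the two cases of \eqref{elem} yield
\begin{equation}\label{two}
\ell|g(t)|\lesssim\eta^\vartheta A^{p-1},\qquad\text{and}\qquad\ell|g(t)|\lesssim\eta A^{p-1}\quad\text{if }a\ge2A/3.
\end{equation}

\emph{Step 5: all scales are slow.}
The scale $\ell_0$ is slow for large $\Lambda$, because $|N_{\ell_0}|\lesssim\|f(t)\|_2\lesssim1$ and $A_{\ell_0}\ge\Lambda\ell_0^{2/p}$. Let $\ell$ be slow. If it is not short, then $\ell/2$ is slow by \eqref{long}. If it is short, then \eqref{two} and Step 1 give $\ell^2|N_\ell-N_{\ell/2}|\lesssim\eta^\vartheta A_\ell^{p-1}$. Since $2^{-2/p'}>1/4$, we conclude for large $\Lambda$ that
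\[
(\ell/2)^2|N_{\ell/2}|\le\tfrac14\big(1+c\Lambda^{-p\vartheta/2}\big)A_\ell^{p-1}\le2^{-2/p'}A_\ell^{p-1}\le A_{\ell/2}^{p-1}.
\]
This closes the induction. We fix $\Lambda$, also so large that the right-hand side of \eqref{near}, including its constant, is less than $A/3$.

\emph{Step 6: conclusion.}
If $a\ge2A/3$, then $\ell$ is short by \eqref{near} and \eqref{long}, and the second part of \eqref{two} applies. If $a<2A/3$, then $\eta\sim1$, and we use \eqref{long} or the first part of \eqref{two}. In every case
\[
\ell|g(t)|\lesssim\eta A^{p-1}\sim\big(a+(\ell\Theta)^{2/p}\big)^{(p-2)/2}\ell\Theta.
\]
Insert this into $\varphi^*_{|Du(t,x)|}(s)\sim(a^{p-1}+s)^{p'-2}s^2$. Both for $a\ge(\ell\Theta)^{2/p}$ and for $a<(\ell\Theta)^{2/p}$ the result is $\lesssim(\ell\Theta)^2$.
\end{proof}

\subsection{Summation over the scales}
\begin{proof}[Proof of Proposition~\ref{hidden}]
Let $\ell\sim h$ be the scale of $Z_h$. For $k\ge0$ put $r_k=2^{-k}\ell$, $E^k=E_{r_k}$ and $\Delta^k=E^{k+1}-E^k$. The operators $E^k$ are uniformly bounded on $L^2(\Omega)$ and converge strongly to the identity. Telescoping $(\Id-E^k)^2$ therefore gives, in $L^2(\Omega)$,
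\[
z-Z_h^*z=B^*z+\sum_{k\ge0}\big[(\Id-E^k)\Delta^kz+\Delta^k(\Id-E^{k+1})z\big],
\]
where $B=(E^0-Z_h)+E^0(\Id-E^0)$. With the partition of unity of scale $r_k$ we define
\[
w_{k,j}=(\Id-E^k)(\theta_j\Delta^kz)+\Delta^k\big(\theta_j(z-E^{k+1}z)\big),
\]
and for $k=0$ we add the term $B^*(\theta_jz)$. Then $(f-Z_hf,z)=\sum_k\sum_j(f,w_{k,j})$.

Let $x\in\Omega(x_j,r_k)$ and $\xi_k(x)=\fint_{U_{r_k}(x)}(|z|/h+|\nabla z|)$. By Proposition~\ref{interp}(i), with $q$ equal to the mean of $z$,
\[
\sup_{\Omega(x,20r_k)}\big(|\Delta^kz|+r_k|\nabla\Delta^kz|\big)+\fint_{\Omega(x,20r_k)}|z-E^{k+1}z|\lesssim r_k\xi_k(x).
\]
By the smoothing property, $w_{k,j}\in W^{1,\infty}_0(\Omega)$ vanishes outside $\Omega(x,20r_k)$ and satisfies $|w_{k,j}|+r_k|\nabla w_{k,j}|\lesssim r_k\xi_k(x)$. Next,
\[
(u(s),w_{k,j})=(u-E^ku,\theta_j\Delta^kz)+(\Delta^ku,\theta_j(z-E^{k+1}z)),
\]
with the extra term $(Bu,\theta_jz)$ if $k=0$. By Proposition~\ref{interp} and \eqref{beta}, the local mean of $|u-E^ku|$ and the local suprema of $|\Delta^ku|$ and, for $k=0$, of $|Bu|$ are $\lesssim r_k\beta_{r_k}(s,x)$. Hence
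\[
|(u(s),w_{k,j})|\lesssim r_k^{d+2}\beta_{r_k}(s,x)\,\xi_k(x).
\]
We have shown that $w_{k,j}$ is $c\,r_k^{d+1}\xi_k(x)$ times an atom at $(x,r_k)$.

Lemma~\ref{point} and \eqref{young} give, for $\eps_k\in(0,1]$,
\[
|(f(t),w_{k,j})|\lesssim r_k^d\big(\eps_k\varphi_{|Du(t,x)|}(\xi_k(x))+\eps_k^{-\mu}r_k^2\Theta(t,x)^2\big).
\]
We average over $x\in\Omega(x_j,r_k)$, sum over $j$, and use \eqref{avg} and $\omega\lesssim\|\Theta(t)\|_2$:
\[
\sum_j|(f(t),w_{k,j})|\lesssim\eps_k\Phi_t(|z|/h+|\nabla z|)+\eps_k^{-\mu}4^{-k}h^2\|\Theta(t)\|_2^2.
\]
For $\eps_k=\eps\,2^{-k/\mu}$ both terms are summable in $k$, and the assertion follows.
\end{proof}

\section{On the sharpness of the range of exponents}
We prove Theorem~\ref{sharp}. In both examples we prescribe $u$ with $u_0=0$ and define $f$ by \eqref{pde}.

\subsection{Small exponents}
\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
For small $r,\eps>0$ put $a=r^{-d/2-\eps}$ and $\tau=r^{2/3-\eps}$. With $s=(t-t_*)/\tau$, $y=(x-x_*)/r$ and a large integer $N$, let
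\[
u_r(t,x)=ar\,(1-s^2)_+^N(1-|y|^2)_+^N\,y.
\]
Then
\[
Du_r=a(1-s^2)_+^N(1-|y|^2)_+^{N-1}\big((1-|y|^2)\Id-2Ny\otimes y\big).
\]
The last matrix does not vanish for $|y|\le1$. Since $p<2$, we have $|\partial^iS(P)|\lesssim|P|^{p-1-i}$ and $|\partial^iF(P)|\lesssim|P|^{p/2-i}$ for symmetric $P$ and $i\le2$. If $(N-1)(p-1)>2$, then $S(Du_r)$ and $F(Du_r)$ are therefore of class $C^2$. They have size $a^{p-1}$ and $a^{p/2}$, and each derivative in $t$ or $x$ costs a factor $\tau^{-1}$ or $r^{-1}$. For the corresponding right-hand side $f_r$ we get
\[
\|F(Du_r)\|^2_{W^{1,2}(I\times\Omega)}+\|f_r\|^2_{W^{1,2}(I;L^2)}
\lesssim a^pr^{d-2}\tau+a^2r^{d+2}\tau^{-3}+a^{2p-2}r^{d-2}\tau^{-1}.
\]
The three terms are powers of $r$, with exponents
\[
\tfrac12d(2-p)-\tfrac43-(p+1)\eps,\qquad\eps,\qquad d(2-p)-\tfrac83+(3-2p)\eps.
\]
Since $p<p_d$, all three are positive for small $\eps$.

Choose a rapidly decreasing subsequence of mesh sizes $h_n$. Let $B(x_*,r_n)$, with $r_n\sim h_n$, be inscribed in a largest simplex of the $n$-th mesh, and let $t_*=2^{-n}T$. We may arrange that the functions $u_{r_n}$ have disjoint time supports in $I$ and that the above norms are summable. Then $u=\sum_nu_{r_n}$ is a solution satisfying \eqref{reg}.

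Take a uniform time grid with $\kappa\le h_n$ that contains $t_*$. Every discrete function is affine on $B(x_*,r_n)$. By scaling, its $L^2$-distance from $u(t_*)$ is $\gtrsim ar_n^{1+d/2}=r_n^{1-\eps}$.
\end{proof}

\subsection{Large exponents}
\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Fix $0\ne\zeta\in C_0^\infty(\Omega)$. Consider a $\mathbb Z^d$-periodic triangulation and a periodic, continuous, piecewise affine function $\chi$ on it. We rescale the mesh by $r\in\{1/N:N\in\mathbb N\}$, so that $h\sim r$. Let $\chi_r\in V_h$ be the nodal interpolant of $\zeta(x)\chi(x/r)e_1$.

\emph{Step 1: the meshes.}
We claim that there are $\gamma$, $c_*>0$ and a smooth periodic function $\psi$ with the following property. For each $\eps>0$, the triangulation and $\chi$ can be chosen so that Assumption~\ref{mesh} holds, $\int_{(0,1)^d}\psi\chi\ge c_*$, and for all small $r$
\begin{equation}\label{dual}
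|(v,\chi_r)|\le\eps r\|Dv\|_p+c_\eps r\|v\|_2\qquad\forall\,v\in V_h.
\end{equation}
Let $m_y=\int\lambda_y\chi$ for the vertices $y$ of the unscaled mesh. Up to an error bounded by $c_\eps r\|v\|_2$, we have $(v,\chi_r)=r^d\sum_y\zeta(ry)m_yv_1(ry)$. With the same error, $\zeta$ may be frozen on groups of neighbouring vertices.

Take the tensor grid with $x_1\in\mathbb Z\cup(\mathbb Z-b)$, where $0<b\le1/4$, and $x_i\in\mathbb Z$ for $i\ge2$. Divide each box into its $d!$ Kuhn simplices. On such a simplex every partial derivative of $\cI_Kg$ is a difference quotient along an edge, so $\gamma$ depends only on $d$.

Let $\chi=\chi(x_1)$ equal $-1$ on $\mathbb Z$ and $1$ on $\mathbb Z-b$. For $\psi$ take a nonnegative periodic bump in $x_1$, supported in $(\frac12,\frac34)+\mathbb Z$. By translation invariance in $x_2,\dots,x_d$, the numbers $m_y$ equal their one-dimensional counterparts, namely $m_y=\chi(y)/6$. Pair the vertices across the thin layers. The difference of $v_1$ over a pair is $br\,\partial_1v_1$, evaluated on a simplex of volume $br^d/d!$. So the sum is
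\[
\lesssim r\int_{\text{thin layers}}|Dv|\lesssim b^{1/p'}r\|Dv\|_p,
\]
and \eqref{dual} follows for small $b$.

For $d=2$ there is a shape-regular alternative. Fix $b\ge2$ and take the squares of side $b^{-j}$, $0\le j\le n$, concentric with the unit cell. Divide each ring into four trapezoids and each trapezoid by a diagonal, invariantly under rotation by $\pi/2$. Divide the innermost square by both diagonals. The shape regularity depends only on $b$.

Let $\Lambda_j$ be the sum of the hat functions at the corners of the $j$-th square, and let $\Lambda_{n+1}$ be the hat function at the centre. On the unit cell their mass matrix is tridiagonal, with $(\Lambda_j,\Lambda_{j+1})\sim b^{-2j}$ and $(\Lambda_j,\Lambda_j)\lesssim b^{2-2j}$. Define $\chi=\sum_jc_j\Lambda_j$ recursively by $c_0=1$, by $(\chi,\Lambda_j)=0$ for $j<n$, and by $\int\chi=0$. Then $|c_j|\le(Cb^2)^j$ with an absolute constant $C$.

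By symmetry, $m_y=0$ except at the five innermost vertices of each cell. There the $m_y$ sum to zero and $|m_y|\lesssim b^2C^n$. Since $1-2/p>2/3$, Morrey's inequality on the innermost squares and Korn's inequality on $\Omega$ bound the sum by $c\,b^2(Cb^{-2/3})^nr\|Dv\|_p$. We fix $b$ with $b^{2/3}\ge2C$ and take $n$ large. On the outer ring $\chi$ does not depend on $n$, and we choose $\psi$ supported there.

\emph{Step 2: the solution.}
Let $a=r^{2/p}$, $\tau=(ar)^{1/2}\ge r$ and
\[
u(t,x)=ar\sin(t/\tau)\,\zeta(x)\psi(x/r)\,e_1.
\]
Then $|\cF|\lesssim r$ and $|\nabla\cF|+|\partial_t\cF|+|\partial_tu|+|\partial_t^2u|\lesssim1$. Also
\[
|\divo S(Du)|+|\partial_t\divo S(Du)|\lesssim\frac{a^{p-1}}{r\tau}=r^{1/2-3/p}=:\eta.
\]
Since $p>6$, we have $\eta\to0$ as $r\to0$. So the norms in \eqref{reg} are bounded independently of $r$ and $\eps$.

\emph{Step 3: the contradiction.}
Take uniform time steps $\kappa\le r^2$, and suppose that \eqref{rate} holds with a uniform constant. Then $\|u_h^m\|_2\lesssim r$ and $\sum_m\kappa\|Du_h^m\|_p^p\lesssim r^2=a^p$. By \eqref{dual},
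\[
\sum_m\kappa|(u_h^m,\chi_r)|\le c\,\eps\,ar+c_\eps r^2.
\]
Let $b_m=(u_h^m-u(t_m),\chi_r)$, so that $b_0=0$. Testing \eqref{weak} and \eqref{scheme} with $\chi_r$ gives
\[
\sum_m|b_m-b_{m-1}|\le c_\eps(r^{-1}a^{p-1}+\kappa).
\]
The partial sums of $\kappa\sin(t_m/\tau)$ are $\lesssim\tau$. Summation by parts therefore yields
\[
\Big|\sum_m\kappa\,b_m\sin(t_m/\tau)\Big|\le c_\eps(\eta\,ar+r^2).
\]
On the other hand,
\[
\lim_{r\to0}\frac1{ar}\sum_m\kappa\,(u(t_m),\chi_r)\sin(t_m/\tau)=\frac T2\|\zeta\|_2^2\int_{(0,1)^d}\psi\chi.
\]
As $r/a\to0$ and $\eta\to0$, these relations imply $\frac T2\|\zeta\|_2^2\,c_*\le c\,\eps$, with $c$ independent of $\eps$. This is false for small $\eps$.
\end{proof}

\appendix
\section{On the interpolation operator}
\begin{proof}[Proof of Proposition~\ref{interp}]
\emph{The operator $E_\ell$.}
Let $B_j=B(x_j,2\ell)$. If $B_j\subset\Omega$, let $\mathcal A_j$ be the space of affine maps. Otherwise let $\mathcal A_j=\{\xi b_j:\xi\in\R^d\}$, where $b_j$ is defined as follows.
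\begin{itemize}
\item If $\Omega$ is of class $C^2$, $b_j$ is the signed distance to $\partial\Omega$.
\item If $\Omega$ is a polyhedron and $B_j\cap\partial\Omega$ lies in a hyperplane, $b_j$ is the signed distance to that hyperplane.
\item In the remaining case, $b_j=0$.
\end{itemize}
Let $\pi_j$ be the orthogonal projection onto $\mathcal A_j$ in $L^2(\Omega,\theta_j\,dx)$, and set $E_\ell=\sum_j\theta_j\pi_j$. This operator is self-adjoint, and $E_\ell g$ vanishes on $\partial\Omega$. Since $\theta_j\gtrsim1$ on a ball of radius $\sim\ell$ inside $\Omega$,
\begin{equation}\label{pij}
\sum_{i=0}^2\ell^i|\nabla^i\pi_jg|\lesssim\fint_{\Omega\cap B_j}|g|\qquad\text{on }\Omega\cap B_j.
\end{equation}
In particular, $E_\ell$ is $\ell$-smoothing.

Write $\cO=\cO_{\ell,x}(w,q)$, and let $\bar y\in\partial\Omega\cap B(x,30\ell)$. Since $w=0$ on $\partial\Omega$, the trace inequality on $U$ gives
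\[
\fint_{\partial\Omega\cap B(\bar y,5\ell)}|q|\lesssim\ell\,\cO.
\]
Near $\bar y$ the boundary contains a piece of diameter $\sim\ell$ of a face, or it stays within $c\ell^2$ of its tangent plane. For that plane it follows that
\[
|q(\bar y)|/\ell+|\nabla_{\tan}q|\lesssim\cO+\ell|\nabla q|.
\]
For a unit vector $n$ one has $|\xi\otimes n|\lesssim|(\xi\otimes n)^\sym|$, and hence $|\nabla q|\lesssim|Dq|+|\nabla_{\tan}q|$. If $\ell_0$ is small, we can absorb $\ell|\nabla q|$ and obtain
\begin{equation}\label{bdry}
|\nabla q|\lesssim|Dq|+\cO,\qquad|q(\bar y)|/\ell+|\nabla_{\tan}q|\lesssim\cO.
\end{equation}

Consequently, whenever $B_j$ meets $\Omega(x,25\ell)$, there is $q_j\in\mathcal A_j$ with
\[
\sum_{i=0}^2\ell^{i-1}|\nabla^i(q-q_j)|\lesssim\cO\qquad\text{on }\Omega\cap B_j.
\]
Indeed, take $q_j=q$ if $B_j\subset\Omega$, and $q_j=b_j\,\partial_nq$ with $n=\nabla b_j(\bar y)$, $\bar y\in B_j\cap\partial\Omega$, if $b_j\ne0$. In the remaining case $B_j$ meets two faces in different hyperplanes. For small $\ell_0$ these faces intersect, so they are not parallel. Applying \eqref{bdry} to both shows that $q_j=0$ works.

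Now $\pi_jw-q=\pi_j(w-q_j)+(q_j-q)$, and \eqref{pij} gives
\begin{equation}\label{E2}
\sum_{i=0}^2\ell^{i-1}|\nabla^i(E_\ell w-q)|\lesssim\cO\qquad\text{on }\Omega(x,25\ell).
\end{equation}
The same argument, with the same set $U$, applies to $E_{\ell/2}$. This proves (i).

\emph{The operator $Z_h$.}
Choose a scale $\ell\in[C_0h,2C_0h)$, where $C_0=C_0(\Omega,\gamma)$ is large. Let $\cI_hg=\sum_{y\notin\partial\Omega_h}g(y)\lambda_y$. Suppose that $g\in W^{2,\infty}(\Omega)$ vanishes on $\partial\Omega$. Assumption~\ref{mesh} gives, on each simplex $K$,
\[
\frac{|g-\cI_hg|}h+|\nabla(g-\cI_hg)|\lesssim h\sup_K|\nabla^2g|+h\sum_{y}\sup_{\Omega(y,h)}|\nabla g|,
\]
where $y$ runs over the vertices of $K$ on $\partial\Omega_h$. At a point $y\in\Omega\setminus\Omega_h$ it gives $|g(y)|\lesssim h^2\sup_{\Omega(y,h)}|\nabla g|$.

Put $Z_h=\cI_hE_\ell$. If $\{q_{j,i}\}_i$ is an orthonormal basis of $\mathcal A_j$, then
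\[
Z_hg=\sum_{j,i}(g,\theta_jq_{j,i})\,\cI_h(\theta_jq_{j,i}).
\]
So $Z_h$ and $Z_h^*$ are $\ell$-smoothing. The bounds for $Z_hw-q$ follow by taking $g=E_\ell w$ above and using \eqref{E2}. The terms containing $|\nabla g|$ occur only near $\partial\Omega$. There $h|\nabla g|\lesssim h(|Dq|+\cO)\lesssim\cO$ by \eqref{bdry}.

\emph{The operator $R_h$.}
Call $j$ interior if $B(x_j,4\ell)\subset\Omega$. For such $j$ and affine $q$,
\[
|\cI_h(\theta_jq)-\theta_jq|\lesssim C_0^{-1}\sup_{B_j}|q|.
\]
For large $C_0$, the form $(q_1,\cI_h(\theta_jq_2))$ is therefore uniformly coercive on affine maps, relative to the norm of $L^2(B_j)$. We define the affine map $\pi_j^hv$ by
\[
(\pi_j^hv,\cI_h(\theta_jq))=(v,\cI_h(\theta_jq))\qquad\text{for all affine }q.
\]
The operator $\pi_j^h$ reproduces affine maps and satisfies \eqref{pij}, with the mean taken over $B(x_j,2\ell+h)$. For all other $j$ we set $\pi_j^h=0$.

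Let $R_h=\sum_j\theta_j\pi_j^h$. The range of $R_h^*$ is spanned by the discrete fields $\cI_h(\theta_jq)$, and both $R_h$ and $R_h^*$ are $\ell$-smoothing. Furthermore,
\[
v-R_hv=\sum_j\theta_j(v-\pi_j^hv).
\]
Extend $v$ by zero, and let $r$ be the rigid motion from \eqref{korn} on $B(x_j,8\ell)$. If $j$ is interior, then $v-\pi_j^hv=(v-r)-\pi_j^h(v-r)$. Otherwise $v$ vanishes on a ball of radius $\sim\ell$ inside $B(x_j,8\ell)$. By the equivalence of norms on rigid motions, \eqref{korn} then also holds with $r=0$. In both cases Jensen's inequality gives
\[
\int_{B_j}\varphi_a\big(|v-\pi_j^hv|/\ell+|\nabla(v-\pi_j^hv)|\big)\lesssim\int_{\Omega(x_j,8\ell)}\varphi_a(|Dv|).
\]
Summing over the boundedly many $j$ for which $B_j$ meets $\Omega(x,\ell)$ proves \eqref{Rh}.
\end{proof}

\end{document}
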